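\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathsf m}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\VMO}{VMO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp growth for BMO $\eps$-regularity]{The sharp growth condition for BMO $\eps$-regularity of Legendre--Hadamard elliptic systems}
\author{Claude}
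\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of a Legendre--Hadamard elliptic Euler--Lagrange system whose gradient is small in $\BMO$ are regular, in the interior and at the boundary, whenever the integrand grows at most exponentially. In every dimension, no weaker growth bound suffices. Beyond the exponential scale the statement fails for scalar uniformly convex integrands, and for strongly polyconvex integrands it fails even among Lipschitz solutions. We also answer a question of Irving, by constructing a minimiser with gradient in $\VMO$ whose singular set has full Hausdorff dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{eq:EL}
 -\Div F'(\nabla u)=0
\end{equation}
for maps $u\colon\Omega\subset\R^n\to\R^N$, which describes the critical points of
\[
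 \mathcal F(u)=\int_\Omega F(\nabla u)\,dx .
\]
We call $u\in W^{1,1}(\Omega,\R^N)$ an \emph{$F$-extremal} if $F'(\nabla u)$ is locally integrable and \eqref{eq:EL} holds in the sense of distributions.

Minimisers of strongly quasiconvex functionals are partially regular, by a theorem of \textsc{Evans} \cite{Ev}. The equation alone gives nothing of the kind: \textsc{M\"uller \& \v{S}ver\'ak} \cite{MS} found Lipschitz extremals which are nowhere $C^1$, and \textsc{Sz\'ekelyhidi} \cite{Sz} did so for a strongly polyconvex integrand. Some a priori control on the oscillation of $\nabla u$ is therefore needed.

For Lipschitz extremals, \textsc{Moser} \cite{Mo} proposed the condition $\nabla u\in\VMO$, and \textsc{Campos Cordero} \cite{CC} proved that it gives regularity for weak local minimisers. The strongest result we know of is due to \textsc{Irving} \cite[Theorems 1.2, 1.3]{Ir}. If $F$ satisfies the strict Legendre--Hadamard condition and has polynomial growth, then an extremal is regular wherever the mean of $\nabla u$ is bounded by $M$ and its $\BMO$ seminorm lies below a threshold depending on $M$. For a related result on convex functionals of a bounded Hessian, see \textsc{Bhattacharya \& Skorobogatova} \cite{BS}.

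A gradient which is small in $\BMO$ stays near its mean outside a very small set. One might therefore hope that the growth condition is superfluous. One might also hope that the bound $M$ is superfluous when $\nabla u\in\VMO$. We show that the growth condition can be relaxed exactly as far as exponential growth, and that the bound $M$ cannot be dropped.

\subsection{Setup and main results}

Our regularity results hold for the following integrands. The notation is explained in Section \ref{sec:notation}.

\begin{hyp}\label{hyp}
Let $n\ge2$, $N\ge1$, and let $F\colon\R^{N\times n}\to\R$ have these properties.
\begin{enumerate}[label=(H\arabic*),start=0]
\item $F\in C^2$.
\item There are $K,\kappa\geq1$ with $|F(z)|\le Ke^{\kappa|z|}$ for all $z$.
\item $F''(z)(a\otimes\eta):(a\otimes\eta)>0$ for all $z$ and all non-zero $a\in\R^N$, $\eta\in\R^n$.
\end{enumerate}
\end{hyp}

\begin{thm}[$\eps$-regularity under exponential growth]\label{thm:int}
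Let $F$ satisfy Hypotheses \ref{hyp} and let $M>0$. There is $\eps=\eps(M,F)>0$ such that every $F$-extremal $u$ in a ball $B_R(x_0)$ with
\[
 |(\nabla u)_{B_R(x_0)}|\le M,\qquad [\nabla u]_{\BMO(B_R(x_0))}\le\eps
\]
belongs to $C^{1,\alpha}(\overline{B_{R/2}(x_0)})$ for every $\alpha\in(0,1)$.
\end{thm}

At the boundary we obtain the full H\"older exponent of the data, whereas \cite{Ir} gives every smaller exponent.

\begin{thm}[Boundary $\eps$-regularity under exponential growth]\label{thm:bdry}
Let $F$ satisfy Hypotheses \ref{hyp}, let $\Omega$ be a bounded $C^{1,\beta}$ domain with $\beta\in(0,1)$, and let $g\in C^{1,\beta}(\overline\Omega,\R^N)$ and $M>0$. There are $\eps,R_0>0$, depending only on these data, with the following property. If $u\in W^{1,1}_g(\Omega,\R^N)$ is $F$-extremal, $x_0\in\partial\Omega$, $0<R<R_0$ and
\[
 |(\nabla u)_{\Omega_R(x_0)}|\le M,\qquad [\nabla u]_{\BMO(\Omega_R(x_0))}\le\eps,
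\]
then $u\in C^{1,\beta}(\overline{\Omega_{R/2}(x_0)})$.
\end{thm}

Most of the paper is devoted to the converse. It applies even to growth bounds which exceed every exponential only along a sequence of radii.

\begin{thm}[Failure beyond exponential growth]\label{thm:sharp}
Let $n\ge2$, and let $\Phi\colon[0,\infty)\to[1,\infty)$ be non-decreasing with
\begin{equation}\label{eq:Phi}
 \limsup_{t\to\infty}\frac{\log\Phi(t)}t=\infty .
\end{equation}
In each of the two cases below there is a smooth $F\colon\R^{N\times n}\to\R$ with $|z|^2\le F(z)\le2|z|^2\Phi(|z|)$ which, for every $\eps>0$, has an extremal $u$ in $B_1$ satisfying
\[
 |(\nabla u)_{B_1}|+[\nabla u]_{\BMO(B_1)}\le\eps
\]
and the stated properties.
\begin{enumerate}[label=(\alph*)]
\item For $N\ge1$: $F-|\cdot|^2$ is convex, $\mathcal F(u)<\infty$, and $\nabla u$ is unbounded in $B_{1/2}$.
\item For $N\ge10$: $F-|\cdot|^2$ is polyconvex, and $u$ is Lipschitz but not $C^1$ in $B_{1/2}$.
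\end{enumerate}
\end{thm}

Theorems \ref{thm:int} and \ref{thm:sharp}(a) together characterise the admissible growth bounds.

\begin{cor}[The sharp growth condition]
Let $n\ge2$, $N\ge1$, and let $\Phi\colon[0,\infty)\to[1,\infty)$ be non-decreasing. The conclusion of Theorem \ref{thm:int} holds for all $F$ satisfying (H0), (H2) and $|F(z)|\le(1+|z|^2)\Phi(|z|)$ if and only if $\Phi(t)\le Ke^{\kappa t}$ for some $K,\kappa$.
\end{cor}

Part (b) shows that for systems the threshold does not depend on the notion of weak solution, since no qualitative integrability assumption on $\nabla u$ or $F'(\nabla u)$ excludes a Lipschitz map. For $N=1$, Lipschitz extremals are $C^1$ by the De Giorgi--Nash theorem. We do not know whether (b) holds for $2\le N\le9$.

We turn to the bound $M$. Lipschitz extremals with gradient in $\VMO$ are regular \cite[Corollary 1.4]{Ir}, and the discussion following that corollary leaves open whether the Lipschitz assumption is needed. Without it, Theorem \ref{thm:int} gives regularity outside a closed null set, as in \cite[Corollary 1.5]{Ir}. We show that the assumption is needed, and that this null set admits no dimension bound.

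\begin{thm}[Singular $\VMO$ minimisers]\label{thm:vmo}
Let $n\ge2$ and $N\ge3$. There are a smooth polyconvex $F$ satisfying (H2) and $0\le F(z)\le C(1+|z|^2)$, a compact set $S\subset B_1$ of Hausdorff dimension $n$, and an $F$-extremal $u$ in $B_1$, such that
\begin{enumerate}[label=(\roman*)]
\item $\nabla u\in\VMO$, and $u$ minimises $\mathcal F$ among $W^{1,2}$ maps with its boundary values;
\item $u$ is smooth in $\overline{B_1}\setminus S$, and $|\nabla u(x)|\to\infty$ as $\dist(x,S)\to0$.
\end{enumerate}
\end{thm}

In particular, the threshold $\eps$ in Theorem \ref{thm:int} cannot be chosen independently of $M$.

\subsection{Connection to convex integration and singular minimisers}

Theorem \ref{thm:sharp} is proved by convex integration in the framework of \cite{MS}, using a variant of the staircase laminates of \textsc{Faraco} \cite{Fa}. Irregular distributional solutions of scalar convex problems have been obtained by convex integration before, by \textsc{Colombo \& Tione} \cite{CT} and by \textsc{Johansson} \cite{Jo}. The additional difficulty here is to make the $\BMO$ seminorm arbitrarily small while the integrand stays fixed. Part (b) uses the solutions of \cite{Sz} as a building block. We extend a locally defined integrand by means of supporting polyaffine functions, a device which also appears in \cite{Sz,GT}.

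\textsc{Dolzmann, Kristensen \& Zhang} \cite{DKZ} constructed minimisers with unbounded gradient in $\BMO$. \textsc{Strong} \cite{St} has a smooth integrand with minimiser $x\log\log(1/|x|)$, whose gradient is in $\VMO$. That integrand equals a null Lagrangian on an open set, so it violates (H2). As in these works, our minimiser has a gradient which blows up in a conformal direction, and it annihilates a non-negative part of the integrand.

For a strongly polyconvex integrand in the plane, \textsc{Guerra \& Tione} \cite{GT} recently found a minimiser with a point singularity. It is Lipschitz, and so its gradient is not in $\VMO$. Under uniform quasiconvexity assumptions, \textsc{De Filippis, Kristensen, Mingione \& Strong} \cite{DKMS} proved that the singular set of a minimiser has dimension less than $n$. Theorem \ref{thm:vmo} shows that polyconvexity together with (H2), which is only locally uniform, cannot replace those assumptions.

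\subsection{Basic notation}\label{sec:notation}

Matrices carry the Euclidean inner product $z:w$ and norm $|z|$. We write $\Omega_R(x_0)=\Omega\cap B_R(x_0)$, $(f)_U=\fint_Uf$, and
\[
 [f]_{\BMO(U)}=\sup_{B\subset U}\fint_B|f-(f)_B|,
\]
where $B$ ranges over balls. We have $f\in\VMO$ if, in addition, these mean oscillations tend to zero uniformly with the radius. For a cube $Q$, its concentric dilate is $tQ$. In the plane, $\nu^\perp$ is the rotation of $\nu$ by $\pi/2$, and $\nabla^\perp$ is the rotated gradient, taken row by row.

A function is \emph{polyaffine} if it is an affine function of the minors, and \emph{polyconvex} if it is a convex function of them. It is \emph{strongly polyconvex} if it remains polyconvex after subtracting $c|z|^2$ for some $c>0$; for $C^2$ functions this implies (H2). Among finite functions, polyconvexity is preserved by translations, suprema, averages and pointwise limits \cite[Chapter 5]{Da}.

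Fix a smooth even convex function $\vartheta$ with $\vartheta(t)=|t|$ for $|t|\ge1$, and put
\[
 \m(a,b)=\tfrac12\bigl(a+b+\vartheta(a-b)\bigr).
\]
This regularised maximum is convex and non-decreasing in each variable, so it preserves convexity and polyconvexity. It equals $\max\{a,b\}$ when $|a-b|\ge1$, and
\[
 \max\{a,b\}\le\m(a,b)\le\max\{a,b\}+1,\qquad \m(a+t,b+t)=\m(a,b)+t .
\]

\section{Regularity for $F$-extremals}

We compare $u$ directly with a solution of the linearised system, in the manner of Campanato. As in \cite{Mo,Ir}, smallness in $\BMO$ serves to control the linearisation error. We will not need a Caccioppoli inequality.

\subsection{Estimates for $F$}

A \emph{box} is an open rectangle with sides parallel to the axes, whose side lengths differ by a factor of at most two.

\begin{lem}[Linearisation error]\label{lem:lin}
Let $F$ satisfy Hypotheses \ref{hyp} and let $M>0$. There are $\eps_0,C>0$ and a function $\gamma$, with $\gamma(\eps)\to0$ as $\eps\to0$, such that the following holds. Let $D$ be a box, and suppose that $z=(f)_D$ satisfies $|z|\le M$ and that
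\[
 \fint_{D'}|f-(f)_{D'}|\le\eps\le\eps_0\quad\text{for all boxes }D'\subset D .
\]
Then $\fint_D|f-z|^2\le C\eps^2$, $\fint_D|F'(f)|^2\le C$, and
\begin{equation}\label{eq:lin}
 \fint_D|F'(f)-F'(z)-F''(z)(f-z)|^2\le\gamma(\eps)\fint_D|f-z|^2 .
\end{equation}
\end{lem}

\begin{proof}
By (H2), $F$ is convex in each matrix entry, so (H1) gives $|F'(w)|\le Ce^{\kappa|w|}$. The John--Nirenberg inequality \cite{JN} gives $c>0$ such that
\begin{equation}\label{eq:JN}
 \fint_{D'}\exp\bigl(c|f-(f)_{D'}|/\eps\bigr)\le C
\end{equation}
on every box $D'\subset D$. With $\eps_0=\min\{1,c/(4\kappa)\}$, the first two estimates follow.

Let $D_i$ be the maximal dyadic sub-boxes of $D$ with $\fint_{D_i}|f-z|>\eps$. Then $|(f)_{D_i}-z|\le2^n\eps$, and $|f-z|\le\eps$ almost everywhere outside their union. By Jensen's inequality, $\sum_i|D_i|\le\eps^{-2}\int_D|f-z|^2$. Applying \eqref{eq:JN} on each $D_i$ yields
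\[
 \int_{\{|f-z|>\eps\}}e^{c|f-z|/\eps}\le C\eps^{-2}\int_D|f-z|^2 .
\]
Where $|f-z|>\sqrt\eps$, the integrand on the left of \eqref{eq:lin} is at most
\[
 Ce^{2\kappa|f-z|}\le Ce^{-c/(2\sqrt\eps)}e^{c|f-z|/\eps}.
\]
Elsewhere it is at most $\omega(\sqrt\eps)^2|f-z|^2$, where $\omega$ is a modulus of continuity for $F''$ on $\{|w|\le M+1\}$. So we can take $\gamma(\eps)=\omega(\sqrt\eps)^2+C\eps^{-2}e^{-c/(2\sqrt\eps)}$.
\end{proof}

\subsection{Reference estimates}

Let $\R^n_+=\{y_n>0\}$. For $y\in\overline{\R^n_+}$ put $Q_r(y)=y+(-r,r)^n$, and let $D_r(y)$ be the box $Q_r(y)\cap\R^n_+$.

\begin{lem}\label{lem:ref}
Let $\mathbb A$ be a constant Legendre--Hadamard elliptic tensor. Suppose that $h\in W^{1,2}(D_r(y),\R^N)$ solves $\Div\mathbb A\nabla h=0$ and vanishes on $Q_r(y)\cap\partial\R^n_+$. Then for $0<\tau\le\frac12$,
\[
 \fint_{D_{\tau r}}|\nabla h-(\nabla h)_{D_{\tau r}}|^2\le C\tau^2\fint_{D_r}|\nabla h-(\nabla h)_{D_r}|^2,
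\]
where $C$ depends only on $n$, $N$ and the ellipticity ratio.
\end{lem}

\begin{proof}
We use the classical estimate $\sup_{D_{r/2}}|\nabla^2h|^2\le Cr^{-2}\fint_{D_r}|\nabla h|^2$; see \cite[Chapter 10]{Gi}. Put $p=(\nabla h)_{D_r}$. If $y_n\ge3r/4$, this estimate needs no boundary condition, and we apply it to $h(x)-px$. Otherwise $h$ vanishes on a whole face of $D_r$. The Poincar\'e and trace inequalities for $h(x)-px$ then give $|p-pe_n\otimes e_n|^2\le C\fint_{D_r}|\nabla h-p|^2$, and we apply the estimate to $h(x)-x_n\,pe_n$.
\end{proof}

We also use that on a John domain $U$,
\begin{equation}\label{eq:john}
 \fint_U|f-(f)_U|\le C[f]_{\BMO(U)},
\end{equation}
with $C$ depending only on the dimensions and the John constant; see \cite{HS} and \cite[Proposition 3.3]{Ir}. This applies with a uniform constant to balls and to uniformly bi-Lipschitz images of boxes. It also applies to $\Omega_R(x_0)$ when $x_0\in\partial\Omega$ and $R$ is small \cite[Proposition 3.2]{Ir}.

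\subsection{Harmonic approximation and $\eps$-regularity}

\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:bdry}]
We begin with the boundary case. After a rigid motion and the rescaling $u\mapsto u(R\,\cdot)/R$, we may work in $\Omega_1(0)$. Here $\Omega$ is locally $\{x_n>\varphi(x')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Put $\Psi(y)=(y',y_n+\varphi(y'))$ and
\[
 P=\nabla\Psi,\qquad G=(\nabla g)\circ\Psi,\qquad f=(\nabla u)\circ\Psi,\qquad v=(u-g)\circ\Psi .
\]
Then $\det P=1$, $G$ is bounded independently of $R$, and
\[
 \|P-I\|_\infty+[P]_{C^{0,\beta}}+[G]_{C^{0,\beta}}\le\mu:=CR^\beta .
\]
Moreover $v$ vanishes on the flat boundary, and
\[
 \nabla v=(f-G)P,\qquad \Div\bigl(F'(f)P^{-T}\bigr)=0 .
\]
For small $\mu$ there is $r_0=r_0(n)$ such that $\Psi(D_{r_0}(y))\subset\Omega_1$ whenever $\Psi(y)\in\overline{\Omega_{3/4}}$. Fix such a $y$. By \eqref{eq:john}, the mean oscillation of $f$ on any box in $D_{r_0}=D_{r_0}(y)$ is at most $C\eps$, and $|(f)_{D_{r_0}}|\le M+C\eps$. Write $E(r)=\fint_{D_r}|f-(f)_{D_r}|^2$.

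\textbf{Claim.} If $r\le r_0$, $|(f)_{D_r}|\le M+1$ and $0<\tau\le\frac12$, then
\begin{equation}\label{eq:decay}
 E(\tau r)\le C\bigl(\tau^2+\tau^{-n}\gamma(C\eps)\bigr)E(r)+C\tau^{-n}\mu^2r^{2\beta},
\end{equation}
with $\gamma$ given by Lemma \ref{lem:lin} for the bound $M+1$.

Let $z=(f)_{D_r}$ and $P_0=P(y)$. The tensor $\mathbb Aw=\bigl(F''(z)(wP_0^{-1})\bigr)P_0^{-T}$ is Legendre--Hadamard elliptic, with constants depending only on $M$ and $F$. We have
\[
 f=\nabla v\,P_0^{-1}+G(y)+\rho_1,\qquad |\rho_1|\le C\mu r^\beta(1+|f|).
\]
Lemma \ref{lem:lin} therefore gives
\[
 F'(f)P^{-T}=\text{const}+\mathbb A\nabla v+\rho_2,\qquad
 \fint_{D_r}\bigl(|\rho_1|^2+|\rho_2|^2\bigr)\le C\gamma(C\eps)E(r)+C\mu^2r^{2\beta}.
\]
All terms here are in $L^2(D_r)$. Let $h\in v+W^{1,2}_0(D_r)$ solve $\Div\mathbb A\nabla h=0$. Testing with $v-h$ and using the coercivity of $\mathbb A$ on $W^{1,2}_0$, we obtain $\int_{D_r}|\nabla v-\nabla h|^2\le C\int_{D_r}|\rho_2|^2$. The claim now follows from Lemma \ref{lem:ref} and the triangle inequality.

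Choose $\tau$, and then $\eps$, so that the coefficient of $E(r)$ in \eqref{eq:decay} is at most $\frac12\tau^{2\beta}$. Put $r_k=\tau^kr_0$. As long as the means over $D_{r_0},\dots,D_{r_{k-1}}$ are bounded by $M+1$, iteration gives
\[
 E(r_k)\le C_1(\eps+\mu)^2\tau^{2\beta k},\qquad
 |(f)_{D_{r_k}}|\le M+C\eps+C\tau^{-n/2}\sum_{i<k}E(r_i)^{1/2}\le M+C_2(\eps+\mu),
\]
with $C_1,C_2$ independent of $k$. If $C_2(\eps+\mu)\le1$, these bounds hold for all $k$ by induction. Thus $E(r)\le Cr^{2\beta}$ uniformly in $y$, and Campanato's criterion gives $\nabla u\in C^{0,\beta}(\overline{\Omega_{3/4}})$. This proves Theorem \ref{thm:bdry}.

In the interior case, translate the rescaled ball into $\R^n_+$ and run the same argument with $\Psi=\mathrm{id}$, $g=0$, $\mu=0$ and any $\beta\in(0,1)$. The choice $\beta=\frac12$ fixes $\eps(M,F)$ and shows that $\nabla u$ is continuous on $\overline{B_{3R/4}(x_0)}$. Given $\alpha<1$, the result for $\beta=\alpha$ then applies on all sufficiently small balls centred in $\overline{B_{R/2}(x_0)}$.
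\end{proof}

\section{Preliminaries for the counterexamples}

In a laminate, the part of the stress which is tangent to the layers can be concentrated on a fraction of them. We will move the gradient a distance $L$ in steps of size $\eps$, keeping one third of the volume at each step. The $\BMO$ seminorm then stays of order $\eps$, while the tangential stress is magnified by about $3^{L/\eps}$. An integrand of superexponential growth can support this stress for every $\eps$, once $L$ is large enough.

\subsection{$\BMO$ and nested cubes}

A \emph{nested family} $\T=\bigcup_{k\ge0}\T_k$ consists of generations $\T_k$, each a countable set of disjoint open cubes in $\R^n$, with $\bigcup\T_0$ bounded. We require that each $Q'\in\T_{k+1}$ satisfies $3Q'\subset Q$ for some $Q\in\T_k$, and we call $Q'$ a \emph{child} of $Q$.

\begin{lem}\label{lem:nested}
For each $Q$ in a nested family $\T$, let $f_Q$ vanish outside $Q$ and be constant on each child of $Q$. Suppose that for all $Q\in\T$,
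\[
 |f_Q|\le\eps,\qquad \sum_{Q'\in\T,\ Q'\subset Q}\|f_{Q'}\|_{L^1}\le\eps|Q| .
\]
Then $f=\sum_Qf_Q$ converges in $L^1$, and $[f]_{\BMO(\R^n)}\le C(n)\eps$.
\end{lem}

\begin{proof}
Convergence follows by summing over $\T_0$. Fix a ball $B$. The cubes containing $B$ form a finite chain $Q_0\supset\dots\supset Q_j$ with $Q_i\in\T_i$, where $j=-1$ if there are none. The generations before $j$ contribute a constant on $B$. Generations $j$ and $j+1$ contribute at most $2\eps$ pointwise.

If $Q\in\T_{j+2}$ meets $B$, then $B\not\subset3Q$, so the side of $Q$ is at most the diameter of $B$. These cubes are disjoint and lie in a fixed dilate of $B$. Hence all generations from $j+2$ onwards contribute at most $C(n)\eps|B|$ in $L^1(B)$.
\end{proof}

\subsection{Splitting schemes}

Let $n=2$. A \emph{state} is a pair $X=(\zeta,\sigma)\in\R^{d\times2}\times\R^{N\times2}$, thought of as a gradient and a stress. We will use $(d,N)=(1,1)$ and $(2,10)$. A \emph{splitting} is a representation
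\[
 X=\lambda X'+(1-\lambda)X'',\qquad 0<\lambda<1,\qquad X'-X''=(a\otimes\nu^\perp,\,b\otimes\nu)\ne0,
\]
with $\nu$ a unit vector. Its \emph{length} is $|\zeta'-\zeta''|$. Its \emph{cost} is the mean displacement of the gradient, $2\lambda(1-\lambda)|\zeta'-\zeta''|$.

A \emph{scheme} is a finite binary tree of states in which every node other than a leaf is split into its two children. Choosing children with probabilities $\lambda$ and $1-\lambda$ defines a random path down the tree. The \emph{weight} of a leaf is the probability of reaching it from the root, and means over leaves are taken with these weights. We speak of an \emph{$(\eps,\theta)$-scheme} if
\begin{itemize}
\item all lengths are at most $\eps$;
\item the expected total cost of the path started at any node is at most $\eps$;
\item the expected total cost of the path started at the root is at most $\eps\theta$.
\end{itemize}

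\begin{lem}[Realisation]\label{lem:real}
Let $X$ be the root of an $(\eps,\theta)$-scheme, let $Q$ be a square, and let $\eta>0$. There are a nested family $\T$ with finitely many generations and $\T_0=\{Q\}$, and Lipschitz maps $\phi=\sum_{Q'\in\T}\phi_{Q'}$ and $\psi$ vanishing outside $Q$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The childless squares cover almost all of $Q$. Each is assigned to a leaf, and on it $X+(\nabla\phi,\nabla^\perp\psi)$ is constant and within $\eta$ of that leaf. The volume fraction assigned to a leaf is its weight.
\item Each $\phi_{Q'}$ vanishes outside $Q'$, and is zero if $Q'$ is childless. The functions $\nabla\phi_{Q'}$ satisfy the hypotheses of Lemma \ref{lem:nested} with $2\eps$, and $\sum_{Q'}\|\nabla\phi_{Q'}\|_{L^1}\le2\eps\theta|Q|$.
\end{enumerate}
\end{lem}

\begin{proof}
We recall \cite[Lemma 3.1]{MS}. Suppose $A-B$ has rank one, $\lambda A+(1-\lambda)B=0$, and $\eta'>0$ is small. Then there is a Lipschitz map vanishing outside $Q$ which is affine on each of countably many disjoint open sets covering almost all of $Q$. Its gradient is within $\eta'$ of $A$ on a fraction $\lambda$ of $Q$, and within $\eta'$ of $B$ on the rest.

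Once the rows of the stress are rotated by a right angle, the increments $X'-X$ and $X''-X$ of a splitting form such a pair $A,B$. This defines $(\phi_Q,\psi_Q)$. Cover each affine piece, up to a null set, by disjoint squares whose triples lie in that piece. These are the children of $Q$. In each child repeat the construction, using the increments prescribed by the scheme at the corresponding node. As the scheme is finite, the errors in the states, lengths and costs are $O(\eta')$. It remains to take $\eta'$ small.
\end{proof}

Our schemes are assembled from the following pieces, which we call \emph{legs}.

\begin{lem}[Transport of stress]\label{lem:leg}
Let $S=b\otimes\nu\ne0$ and $\zeta'\nu=\zeta\nu$. Let $J\ge1$ be an integer, let $0<\theta\le\frac13$, and put $h=(\zeta'-\zeta)/J$ and $p=3^{1-J}\theta$. For any $\sigma_*$, the state $(\zeta,\sigma_*+S)$ is the root of a $(3|h|,\theta)$-scheme whose leaves are
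\begin{itemize}
\item the \emph{first leaf} $(\zeta-\frac\theta{1-\theta}h,\ \sigma_*)$, of weight $1-\theta$;
\item the \emph{side leaves} $(\zeta+(i-\frac12)h,\ \sigma_*)$, for $1\le i<J$;
\item the \emph{last leaf} $(\zeta',\ \sigma_*+S/p)$, of weight $p$.
\end{itemize}
\end{lem}

\begin{proof}
Put $X_i=(\zeta+ih,\ \sigma_*+3^{i-1}S/\theta)$. Split the root into $X_1$, with probability $\theta$, and the first leaf. For $i<J$, split $X_i$ into $X_{i+1}$, with probability $\frac13$, and the $i$th side leaf. All lengths are at most $\frac32|h|$. The expected cost from $X_i$ is at most $\frac23|h|\sum_{l\ge0}3^{-l}=|h|$. From the root it is at most $3\theta|h|$.
\end{proof}

\subsection{The iteration}\label{sec:iteration}

Both constructions start from
\[
 u_0=0,\qquad \sigma_0=e_1\otimes\nabla^\perp\bigl(\tfrac14-|x_1|-|x_2|\bigr)_+ .
\]
The field $\sigma_0$ is divergence free in $\R^2$. It is a non-zero constant on each of four triangles, and it vanishes elsewhere. Cover these triangles, up to a null set, by disjoint squares.

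In the $k$th \emph{round} we apply Lemma \ref{lem:real} in some of the current squares, with the constant value of $(\nabla u_{k-1},\sigma_{k-1})$ as root. Adding the maps $\phi$ to $u_{k-1}$ and the fields $\nabla^\perp\psi$ to $\sigma_{k-1}$ gives $(u_k,\sigma_k)$. The squares just treated are then replaced by the childless squares of the lemma. The squares from all rounds form a single nested family. All perturbations are supported in $\overline{B_{1/4}}$, and those of the stress are divergence free.

\section{Sharpness of the growth condition}

It is enough to prove Theorem \ref{thm:sharp} for $n=2$, with $N=1$ in (a) and $N=10$ in (b). We will find extremals on $\R^2$ which are supported in $\overline{B_{1/4}}$ and have $\|\nabla u\|_{L^1}+[\nabla u]_{\BMO(\R^2)}$ arbitrarily small. For larger $n$ or $N$, use the map $x\mapsto(u(x_1,x_2),0)$ and add to $F$ the squares of the new matrix entries. Comparing balls with cylinders shows that the mean and the $\BMO$ seminorm remain small.

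\subsection{A scalar convex example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
\textbf{Step 1: The integrand.} Let $(i_j,s_j)$ run periodically through $\{1,2\}\times\{\pm1\}$. For $z\in\R^2$ put
\[
 \ell_j(z)=L_j\bigl(10s_jz_{i_j}+z_{3-i_j}-L_j\bigr),\qquad
 F(z)=|z|^2+\sum_{j\ge1}e^{jL_j}\,\m(\ell_j(z),0),
\]
and let $F_j$ be the same expression with the sum stopped at $j$. Set $L_0=1$. By \eqref{eq:Phi} we can choose $L_j\ge50L_{j-1}$ inductively so that
\[
 |F_{j-1}|+|F_{j-1}'|\le e^{L_j}\ \text{ on }B_{2L_j},\qquad e^{(j+1)L_j}\le\Phi(L_j/20).
\]
The $j$th term of the sum vanishes for $|z|\le L_j/20$. Elsewhere it is at most $221e^{-L_j}|z|^2\Phi(|z|)$. So $F$ is smooth, $F-|\cdot|^2$ is convex, and the growth bounds hold. Also $F=F_j$ on $B_{2L_j}$.

\textbf{Step 2: Reducing the defect.} Fix $\eps\in(0,1)$. The \emph{defect} of a state $(z,\sigma)$ is $R=\sigma-F'(z)$. Suppose that $R\ne0$, and by symmetry that $|R_1|\ge|R_2|$. Let $j\to\infty$ through the indices with $i_j=1$ and $s_j=s:=\operatorname{sign}R_1$. Write $L=L_j$ and $\Lambda=e^{jL}$. The asymptotic notation below refers to this limit, with the state and $\eps$ fixed.

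Define $z'=z+Te_2$ by $\ell_j(z')=2$, so that $T=L+O(1)$. Apply Lemma \ref{lem:leg} from $z$ to $z'$ with
\[
 S=R_1e_1,\quad \sigma_*=\sigma-S,\quad J=\lceil T/\eps\rceil,\quad p=\frac{|R_1|}{10\Lambda L},\quad \theta=3^{J-1}p .
\]
Since $3^J\le e^{2L/\eps}$ for large $j$, we have $\theta e^L\to0$. We obtain a $(3\eps,\theta)$-scheme with $|h|\geq\eps/2$, whose leaves behave as follows.
\begin{itemize}
\item The first leaf tends to $(z,\sigma_*)$, whose defect has norm $|R_2|\le|R|/\sqrt2$.
\item At the side leaves $\ell_j\le2-L|h|<-1$, so $F=F_{j-1}$ nearby. There the defect and the value of $F$ are $O(e^L)$. The total weight of these leaves is at most $\theta$.
\item At the last leaf the stress is $\sigma_*+10s\Lambda Le_1$, while $F'(z')=\Lambda L(10s,1)+O(e^L)$. Its defect is thus $-\Lambda Le_2+O(e^L)$, which is non-zero and contributes $|R_1|/10+o(1)$ to the mean norm of the defect. Also $pF(z')=o(1)$.
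\end{itemize}
Note that $1/\sqrt2+1/10<9/10$. Given $k$, we can therefore choose $j$ so that $\theta\le2^{-k}$ and $|z'|>k$, and so that the means over the leaves $(\tilde z,\tilde\sigma)$ satisfy
\begin{equation}\label{eq:means}
 \mathbb E|\tilde\sigma-F'(\tilde z)|<\tfrac9{10}|R|,\qquad
 \mathbb E|\tilde\sigma-\sigma|<3|R|,\qquad
 \mathbb EF(\tilde z)<F(z)+2^{-k}.
\end{equation}
The second inequality holds because that mean equals $2(1-p)|S|$.

\textbf{Step 3: Conclusion.} In round $k$ of Section \ref{sec:iteration}, use this scheme in every square with non-zero defect. In each square take $\eta$ so small that \eqref{eq:means} persists, and that the squares assigned to the last leaf have non-zero defect and $|\nabla u_k|>k$. Since $F'(0)=0$, we obtain
\[
 \|\sigma_k-F'(\nabla u_k)\|_{L^1}+\|\sigma_{k+1}-\sigma_k\|_{L^1}\le C(\tfrac9{10})^k,\qquad \int F(\nabla u_k)\le C .
\]
Consider the sum in Lemma \ref{lem:nested} for a square $Q$ of the nested family. The round in which $Q$ is treated contributes at most $6\eps|Q|$, and a later round $k$ contributes at most $6\eps2^{-k}|Q|$. Hence $u_k\to u$ in $W^{1,1}$, and $\|\nabla u\|_{L^1}+[\nabla u]_{\BMO(\R^2)}\le C\eps$.

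Passing to an almost everywhere convergent subsequence, we see that the $L^1$ limit of the divergence-free fields $\sigma_k$ is $F'(\nabla u)$. So $u$ is an extremal, and it has finite energy by Fatou's lemma. Finally, later rounds do not change the mean of the gradient over a current square. For each $k$ there is thus a square $Q$ with $|(\nabla u)_Q|>k$.
\end{proof}

\subsection{An integrand which absorbs stress}

Above, each round leaves a defect which has to be carried further out. To obtain a Lipschitz solution we need a bounded region in which an arbitrary stress can be absorbed exactly. We build it from the following result.

\begin{thm}[\textsc{Sz\'ekelyhidi} \cite{Sz}]\label{thm:Sz}
There are a smooth strongly polyconvex $F_*\colon\R^{2\times2}\to\R$ and a finite set $\mathcal Y\subset\R^{2\times2}\setminus\{0\}$ with the following property. For every $r>0$ and every bounded open $U\subset\R^2$, there is a Lipschitz map $w$ vanishing outside $U$ such that
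\begin{equation}\label{eq:Sz}
 \dist(\nabla w,\mathcal Y)<r\ \text{ a.e.\ in }U,\qquad \Div\bigl(F_*'(\nabla w)1_U\bigr)=0\ \text{ in }\R^2 .
\end{equation}
\end{thm}

This is a normalised form of \cite[Proposition 2]{Sz}, applied to the integrand constructed for \cite[Theorem 1]{Sz}. See \cite[Remark 1.3]{DDKT} for the correction of a misprint in that example. In \cite{Sz} the equation is written as a differential inclusion for the pair consisting of $w$ and a stream function of the stress. The solutions, defined on a disc, have gradient arbitrarily close to a fixed $T_5$ configuration. The pair has linear boundary values $P_0x$, where $P_0$ lies in the rank-one convex hull of the configuration.

To obtain the form above, choose $P_0$ inside an arm of the configuration, with gradient block different from those of the five vertices. Translating the integrand and subtracting a linear function reduces to $P_0=0$. A Vitali covering by discs then gives the statement for any $U$.

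For $\zeta\in\R^{2\times2}$, let $\|\zeta\|$ be the larger singular value and $\|\zeta\|_1$ the sum of the singular values. Let $\zeta^-$ be the anticonformal part, so that
\begin{equation}\label{eq:conf}
 |\zeta^-|^2+\det\zeta=\tfrac12|\zeta|^2 .
\end{equation}
We write $z\in\R^{10\times2}$ as $z=(\zeta,\xi,y)$ with $\xi,y\in\R^{4\times2}$. With an absolute constant $C_0\ge4$ fixed in the next proposition, put
\[
 V=\{\zeta:\|\zeta\|\le L,\ \|\zeta\|_1\le2L-C_0\},\qquad W=\{\zeta:\dist(\zeta,L\SO(2))<L^{-3}\}.
\]

\begin{prop}\label{prop:G}
There are absolute constants $C_0,C,c_1>0$ such that for all large $L$ there is a smooth $G=G_L\colon\R^{10\times2}\to\R$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G-\frac12L^{-2}|z|^2$ is polyconvex, $|G(z)|\le C(L^2+|z|^2)$, and all derivatives of $G$ grow at most polynomially.
\item $G(z)\le-1$ if $|z|\le c_1L$, and also if $z=(\zeta,0,0)$ with $\zeta\in V$.
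\item Let $\zeta\in W$ and $|\sigma|\le L^{-3}$, and let $Q$ be a square. There is a Lipschitz map $\phi\colon\R^2\to\R^{10}$ which vanishes outside $Q$, satisfies $|\nabla\phi|\le C$ and is not $C^1$ in $Q$, such that $z=(\zeta,0,0)+\nabla\phi$ satisfies
\[
 G(z)\ge1\ \text{ a.e.\ in }Q,\qquad \Div\bigl((G'(z)-\sigma)1_Q\bigr)=0\ \text{ in }\R^2 .
\]
\end{enumerate}
\end{prop}

In the proof, the block $\xi$ carries a solution from Theorem \ref{thm:Sz}, which keeps $z$ in a region where $G$ is prescribed. The block $y$ selects one of finitely many constant stresses.

\begin{proof}
We will choose small constants $\delta$ and then $r$, next $C_0$ and $c_1$, and finally take $L$ large. Constants denoted by $C$ are independent of these choices.

\textbf{Step 1: Matrices of rank two.} Each $Y\in\mathcal Y$ has a kernel of dimension at most one. So there is $O_*\in\SO(2)$ such that all elements of the finite set
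\[
 \mathcal X=\Bigl\{\begin{pmatrix}Y\\Y'O_*\end{pmatrix}:Y,Y'\in\mathcal Y\Bigr\}\subset\R^{4\times2}
\]
have rank two. Put $H_0(\xi^1,\xi^2)=F_*(\xi^1)+F_*(\xi^2O_*^T)$. Pairing a solution of \eqref{eq:Sz} with a rotated one shows that Theorem \ref{thm:Sz} also holds for $(H_0,\mathcal X)$. By strong polyconvexity there is $c_0>0$ such that
\begin{equation}\label{eq:H0}
 H_0(\xi+\Delta)\ge H_0(\xi)+H_0'(\xi):\Delta+\omega_\xi(\Delta)+c_0|\Delta|^2,
\end{equation}
where $\omega_\xi$ is a linear combination of $2\times2$ minors whose coefficients are locally bounded in $\xi$. For each $X\in\mathcal X$, fix $P_X\in\R^{2\times4}$ with $P_XX=I$.

\textbf{Step 2: Local definition.} Let $g_1,g_2,g_3\in\R^2$ be unit vectors with sum zero. Let $\Theta_s$, $s=1,\dots,3^{10}$, be the matrices in $\R^{10\times2}$ all of whose rows belong to $\{L^{-2}g_1,L^{-2}g_2,L^{-2}g_3\}$. Put
\[
 U_{s,X}(t)=\{z:\dist(\zeta,L\SO(2))<tL^{-3},\ |\xi-X|<tr,\ |y-s\xi|<tr\},
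\]
and let $U(t)$ be the union over $s$ and $X\in\mathcal X$. For small $r$ the sets $U_{s,X}(2)$ are disjoint. Define
\[
 H(z)=C_1+H_0(\xi)+|y-s\xi|^2+|\zeta^-|^2+\Theta_s:z\qquad\text{on }U_{s,X}(2),
\]
where the absolute constant $C_1$ makes $H\ge1$. On $U(2)$ we have $|H|+|H'|\le C$ and $|\partial_\zeta H|\le CL^{-2}$.

For $z\in U_{s,X}(2)$, choose $O\in\SO(2)$ with $|\zeta-LO|<2L^{-3}$. For any $z'$, write $\Delta=z'-z$ and $\Gamma=\Delta_y-s\Delta_\xi$, and set
\[
 T_z(z')=H(z)+H'(z):\Delta+\omega_\xi(\Delta_\xi)-\det(\Delta_\zeta+\delta OP_X\Delta_\xi)-\delta\det(P_X\Gamma)+L^{-2}|\Delta|^2 .
\]
Then $T_z(z')-L^{-2}|z'|^2$ is polyaffine in $z'$, and $T_z(z)=H(z)$.

\textbf{Step 3: $T_z\le H$ on $U(2)$.} Let $z'\in U_{s',X'}(2)$. By \eqref{eq:conf},
\[
 |\Delta_\zeta^-|^2+\det(\Delta_\zeta+\delta OP_X\Delta_\xi)\ge\tfrac14|\Delta_\zeta|^2-C\delta^2|\Delta_\xi|^2 .
\]
Together with \eqref{eq:H0}, for small $\delta$ this gives
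\begin{equation}\label{eq:gap}
 H(z')-T_z(z')\ge\tfrac14|\Delta_\zeta|^2+\tfrac{c_0}2|\Delta_\xi|^2+\delta\det(P_X\Gamma)+\Xi-L^{-2}|\Delta|^2,
\end{equation}
where
\[
 \Xi=|y'-s'\xi'|^2-|y-s\xi|^2-2(y-s\xi):\Gamma+(\Theta_{s'}-\Theta_s):z' .
\]
Suppose first that $s'=s$. Then $\Xi=|\Gamma|^2$ and $\delta|\det(P_X\Gamma)|\le\frac12|\Gamma|^2$. Since $|\Delta|^2\le C(|\Delta_\zeta|^2+|\Delta_\xi|^2+|\Gamma|^2)$, the right side of \eqref{eq:gap} is non-negative for large $L$.

Now suppose that $s'\ne s$. We have $|\Delta_\xi|+|\Gamma|\le C$ and $\Xi\ge-C(r+L^{-1})$, so the right side of \eqref{eq:gap} is at least
\[
 \tfrac{c_0}2|\Delta_\xi|^2+\delta\det(P_X\Gamma)-C(r+L^{-1}).
\]
If $X'\ne X$, then $|\Delta_\xi|\geq\frac12|X'-X|$, and this quantity is positive for small $\delta$, $r$ and $L^{-1}$. If $X'=X$, then $|\Gamma-(s'-s)X|\le Cr$, so $\det(P_X\Gamma)\ge\frac12$. The quantity is then positive once $r$ and $L^{-1}$ are small compared with $\delta$.

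\textbf{Step 4: $T_z\le-2$ on the sets in (ii).} Let $\mathsf M=-O^T(\Delta_\zeta+\delta OP_X\Delta_\xi)$, so that the first determinant in $T_z$ is $\det\mathsf M$.

Suppose that $z'=(\zeta',0,0)$ with $\zeta'\in V$. All terms of $T_z(z')$ other than $-\det\mathsf M$ are bounded by $C$. Moreover
\[
 \mathsf M=(LI-O^T\zeta')+\delta I+\mathsf E,\qquad |\mathsf E|\le2L^{-3}+C\delta r\le\delta/2 .
\]
The symmetric part of $LI-O^T\zeta'$ is positive semidefinite, with trace at least $2L-\|\zeta'\|_1\ge C_0$. Thus the eigenvalues of $\sym\mathsf M$ are at least $\delta/2$ and $C_0/2$ respectively. It follows that $\det\mathsf M\ge\det\sym\mathsf M\ge\delta C_0/4$, and $T_z(z')\le-2$ if $C_0$ is large.

Suppose instead that $|z'|\le c_1L$. Then $|\mathsf M-LI|\le C(1+c_1L)$, and the other terms are at most $C(1+c_1^2L^2)$. For small $c_1$ and large $L$ we get $T_z(z')\le-L^2/4\le-2$.

\textbf{Step 5: Extension.} Let $\bar G=\sup_{z\in U(2)}T_z$. Then $\bar G-L^{-2}|\cdot|^2$ is polyconvex and $|\bar G(z)|\le C(L^2+|z|^2)$. By Steps 3 and 4, $\bar G=H$ on $U(2)$, and $\bar G\le-2$ on the compact sets in (ii).

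Take $\chi\in C_c^\infty(U(2))$ with $\chi=1$ on $U(1)$. With a standard mollifier $\varrho_\eta$, put
\[
 G=\bar G*\varrho_\eta+\chi\,(\bar G-\bar G*\varrho_\eta).
\]
The second term tends to zero in $C^2$ as $\eta\to0$, so for small $\eta$ its sum with $\frac12L^{-2}|z|^2$ is convex. Hence (i) and (ii) hold for small $\eta$, and $G=H$ on $U(1)$.

\textbf{Step 6: Proof of (iii).} Put $\sigma'=\sigma-(2\zeta^-,0,0)$, so that $|\sigma'|\le3L^{-3}<L^{-2}/2$. For a row $t$ of $\sigma'$, the origin is interior to the triangle with vertices $L^{-2}g_i-t$. Let $\psi_i$ be affine with $\psi_i(0)=1$ and $\nabla^\perp\psi_i=L^{-2}g_i-t$. Then $(\min_i\psi_i)_+$ is a pyramid over a bounded triangle. Fill almost all of $Q$ with disjoint rescaled copies of it, and do this for each row.

We obtain a field $S$ with $\Div((S-\sigma')1_Q)=0$, and disjoint open sets $Q_s$ covering almost all of $Q$, such that $S=\Theta_s$ on $Q_s$. In $Q_s$ put $\phi=(0,w,sw)$, where $w$ solves \eqref{eq:Sz} in $Q_s$ for $(H_0,\mathcal X)$. Then $z\in U(1)$ almost everywhere in $Q$, so $G(z)\ge1$ and
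\[
 G'(z)-\sigma=(S-\sigma')+(0,H_0'(\nabla w),0).
\]
Both terms are divergence free when extended by zero.

Finally, the $\xi$-block of $\nabla\phi$ has mean zero on $Q$. It takes values in finitely many disjoint closed balls, none of which contains $0$. So it cannot be continuous in $Q$.
\end{proof}

\subsection{Transport to the absorbing region}

Let $L$ be large, and let $A\colon V\to\R^{10\times2}$ have supremum norm and Lipschitz constant at most $e^L$. The defect of a state is now $R=\sigma-A(\zeta)$. Put
\[
 D=20Le^L,\qquad \mu(\zeta)=\min\{L-\|\zeta\|,\ 2L-C_0-\|\zeta\|_1\}.
\]
The function $\mu$ is concave and $2$-Lipschitz, and $V=\{\mu\ge0\}$. We call a state
\begin{itemize}
\item \emph{active} if $\mu(\zeta)>0$ and $|R|<D\min\{1,L^4\mu(\zeta)\}$;
\item \emph{terminal} if $\zeta\in W$ and $|\sigma|<e^{2L}$.
\end{itemize}
These are disjoint open sets of states.

\begin{lem}\label{lem:round}
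There is an absolute constant $C$ such that the following holds for large $L$. Every active state with $R\ne0$ is the root of a $(C,\theta)$-scheme, where $\theta=L^{-5}|R|/D$. Each leaf is active or terminal, and some leaf is terminal. The weighted sum of the norms of the defects of the active leaves is at most $\frac45|R|$.
\end{lem}

\begin{proof}
The bisectors of the right singular vectors of $\zeta$ form an orthonormal basis, each of whose elements $\nu$ satisfies
\[
 |\zeta\nu|^2=\tfrac12|\zeta|^2\le\tfrac12\bigl(L^2+(L-C_0)^2\bigr)\le(L-1)^2 .
\]
Choose one with $|R\nu|\ge|R|/\sqrt2$. Put $S=R\nu\otimes\nu$ and $\sigma_*=\sigma-S$, so that
\begin{equation}\label{eq:rest}
 |\sigma_*-A(\zeta)|\le|R|/\sqrt2 .
\end{equation}
We carry $S$ to $W$ along three legs. Between legs we change its direction by a \emph{turn} with angle $\varphi\in(0,\pi/2)$, by which we mean the splitting of length zero given by
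\[
 b\otimes\nu=\frac12\sum_\pm\frac b{\sin\varphi}\otimes\nu_\pm,\qquad \nu_\pm=\nu\sin\varphi\pm\nu^\perp\cos\varphi .
\]
Both outcomes of a turn are continued in the same way. Each leg has $J=\lfloor L/(8C_0)\rfloor$ steps. In Lemma \ref{lem:leg} we use the parameter $\theta$ for the first leg and $L^{-5}$ for the other two. Put $L'=L-L^{-3}/4$.
\begin{enumerate}
\item Move from $\zeta$ to $\zeta_1=\zeta\nu\otimes\nu$, where $\mu(\zeta_1)\ge1$. Turn with angle $\pi/4$. The new direction $\nu_1$ satisfies $|\zeta_1\nu_1|\le L/\sqrt2$.
\item Move to $\zeta_2=\zeta_1\nu_1\otimes\nu_1+L'e\otimes\nu_1^\perp$, where $e$ is a unit vector orthogonal to $\zeta_1\nu_1$. Then $\|\zeta_2\|=L'$ and $\|\zeta_2\|_1\le\frac74L$, so $\mu(\zeta_2)=L^{-3}/4$. Turn with angle $L^{-3}$. The new direction $\nu_2$ satisfies $L'\cos(L^{-3})\le|\zeta_2\nu_2|\le L'$.
\item Move to the conformal matrix $\zeta_3$ with $\zeta_3\nu_2=\zeta_2\nu_2$. Then $\zeta_3\in W$ and $\|\zeta_3\|\le L'$.
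\end{enumerate}
The steps have size at most $2L/J\le32C_0$, so this is a $(C,\theta)$-scheme. At the end of the third leg the stress has norm at most
\[
 |\sigma_*|+CL^{13}3^{3J}|S|/\theta\le CL^{19}3^{3L/32}e^L<e^{2L}.
\]
These leaves are therefore terminal. All other leaves have stress $\sigma_*$, and we check that they are active.

Consider the first leaf of the first leg. Its gradient differs from $\zeta$ by at most $48C_0\theta$. Since the root is active, $\mu(\zeta)>L\theta$. So at this leaf $\mu\ge\frac34\mu(\zeta)$, and by \eqref{eq:rest} the defect has norm at most
\[
 |R|/\sqrt2+48C_0e^L\theta\le\tfrac34|R| .
\]
Hence it is active.

At the remaining leaves we claim that $\mu\ge L^{-4}$. By concavity, $\mu\ge1/(2J)$ at the side leaves of the first leg, and $\mu\ge L^{-3}/4$ at those of the second. The side leaves of the third leg have $\|\cdot\|\le L'$ and
\[
 \|\cdot\|_1\le2L-L/(4J)\le2L-2C_0 .
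\]
The first leaves of the second and third legs lie within $48C_0L^{-5}$ of $\zeta_1$ and $\zeta_2$ respectively. This proves the claim.

As $V$ has diameter less than $3L$, the defects of these remaining leaves have norm at most $|R|/\sqrt2+3Le^L<D$. So they are active. Their total weight is at most $\theta$, and the weighted sum in the statement is at most $\frac34|R|+\theta D\le\frac45|R|$.
\end{proof}

\subsection{The Lipschitz example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
\textbf{Step 1: The integrand.} Put $F_0(z)=|z|^2$ and $L_0=1$, and define inductively
\[
 F_j(z)=\m\bigl(F_{j-1}(z),\ e^{3L_j}G_{L_j}(jz)\bigr),\qquad t_j=c_1L_j/j .
\]
The function $F_{j-1}$ and its derivatives grow at most polynomially. By \eqref{eq:Phi}, there are therefore arbitrarily large $L_j>L_{j-1}$ such that
\[
 \|F_{j-1}(\cdot/j)\|_{C^2(B_{2L_j})}\le e^{L_j},\qquad t_j>j+2L_{j-1},\qquad e^{4L_j}\le\Phi(t_j).
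\]
We take $L_j$ so large that Proposition \ref{prop:G} and Lemma \ref{lem:round} apply, that $e^{3L_j}G_{L_j}(jz)-|z|^2$ is polyconvex, and that
\[
 e^{3L_j}G_{L_j}(jz)+2\le e^{4L_j}|z|^2\qquad\text{for }|z|\ge t_j .
\]
By Proposition \ref{prop:G}(ii), $F_j=F_{j-1}$ on $B_{t_j}$. Since $\m(a,b)\le\max\{a,b+2\}$, induction gives $|z|^2\le F_j(z)\le|z|^2\Phi(|z|)$. It also shows that $F_j-|\cdot|^2$ is polyconvex. So $F=\lim F_j$ is smooth and has the same two properties.

\textbf{Step 2: The extremals.} Fix $j$, and write $L=L_j$, $G=G_L$ and $\hat F(z)=F(z/j)$. On $B_{2L}$ we have $\hat F=\m(F_{j-1}(\cdot/j),e^{3L}G)$. Thus $\hat F=F_{j-1}(\cdot/j)$ near $V\times\{(0,0)\}$, and Lemma \ref{lem:round} applies to $A(\zeta)=\hat F'(\zeta,0,0)$. Also $\hat F=e^{3L}G$ near any point of $B_{2L}$ where $G\ge1$.

Since $A(0)=0$, the initial states of Section \ref{sec:iteration} are active. In each round, realise the scheme of Lemma \ref{lem:round} in every active square with non-zero defect. This changes only the first two components of the map. In each square take $\eta$ so small that all new states are active or terminal, and that the integral of $|R|$ over the active part is at most $\frac9{10}$ of its previous value.

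In each new terminal square, with state $(\zeta,\sigma)$, apply Proposition \ref{prop:G}(iii) to $(\zeta,e^{-3L}\sigma)$. Add the resulting $\phi$ to the map, and replace the stress there by $e^{3L}G'(z)=\hat F'(z)$. The stress remains divergence free, and the square is never changed again. We obtain
\[
 |\nabla u_k|<2L,\qquad \Div\sigma_k=0,\qquad \|\sigma_k-\hat F'(\nabla u_k)\|_{L^1}\le C(\tfrac9{10})^k .
\]

Inside an active square $Q$ with defect $R$, the gradients of all later perturbations coming from schemes have total $L^1$ norm at most
\[
 C\sum_{l\ge0}(\tfrac9{10})^l\,\frac{|R|}D\,|Q|\le C|Q| .
\]
The perturbations in terminal squares have disjoint supports and gradients bounded by $C$. Together with Lemma \ref{lem:real}(ii), this verifies the hypotheses of Lemma \ref{lem:nested} with an absolute constant. Hence $u_k$ converges in $W^{1,1}$ to a Lipschitz map $u$ with
\[
 \|\nabla u\|_{L^1}+[\nabla u]_{\BMO(\R^2)}\le C,
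\]
where $C$ is independent of $j$.

As the gradients are bounded, $\hat F'(\nabla u_k)\to\hat F'(\nabla u)$ in $L^1$, and so $u$ is $\hat F$-extremal. It is not $C^1$ in any terminal square, and such squares occur in the first round. For large $j$, the $F$-extremal $u/j$ has all the required properties.
\end{proof}

\section{Singular minimisers with gradient in $\VMO$}

It is enough to prove Theorem \ref{thm:vmo} for $N=3$, since further components can be set to zero as before. The first component of $u$ will be a harmonic quadratic polynomial whose gradient determines $x$. This allows an autonomous integrand to detect the position, and we then fit the integrand to the other two components.

\subsection{The map}

Let $\mathrm I=(I_2\ 0)\in\R^{2\times n}$, and let $\pi$ be the orthogonal projection of $\R^{2\times n}$ onto $\mathrm I^\perp$. Since $\mathrm I$ has rank two, $\pi$ does not vanish on any matrix of rank one.

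\begin{lem}\label{lem:v}
There are a compact null set $S\subset B_1$ of Hausdorff dimension $n$, and a map $v\colon\R^n\to\R^2$ compactly supported in $B_1$, with the following properties. The map $v$ is smooth outside $S$, $\nabla v\in\VMO$, $\pi\nabla v$ is bounded, and $|\nabla v(x)|\to\infty$ as $\dist(x,S)\to0$.
\end{lem}

\begin{proof}
Let $\T_0=\{(-\frac1n,\frac1n)^n\}$. Obtain the children of $Q\in\T_k$ by dividing $\frac13Q$ into $(k+2)^n$ equal cubes. Let $s_k$ be the side length in generation $k$, let $S_k$ be the union of the closures of the cubes of $\T_k$, and put $S=\bigcap_kS_k$. Then $|S_k|=3^{-nk}|S_0|$, so $|S|=0$.

Consider the probability measure on $S$ which gives equal mass to the cubes of each generation. If $s_{k+1}\le r<s_k$, a ball of radius $r$ meets at most $C(r/s_{k+1})^n$ cubes of $\T_{k+1}$. Its mass is therefore at most $C3^{nk}r^n$. As $r<s_k\le1/k!$, this is at most $C_\eta r^{n-\eta}$ for every $\eta>0$. By the mass distribution principle, $S$ has dimension $n$.

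Fix $\chi\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on $[-\frac16,\frac16]^n$. With $x_Q$ the centre of $Q$, put
\[
 v(x)=\sum_{k\ge0}\frac1{k+1}\sum_{Q\in\T_k}\chi\Bigl(\frac{x-x_Q}{s_k}\Bigr)\,\mathrm I\,(x-x_Q).
\]
The sum is locally finite outside $S$. By Lemma \ref{lem:nested}, the gradient of its tail from generation $k$ has $\BMO$ seminorm at most $C/(k+1)$. The partial sums are smooth, so $\nabla v\in\VMO$. On $S_k\setminus S_{k+1}$ we have
\[
 \nabla v=\bigl(1+\tfrac12+\dots+\tfrac1k\bigr)\mathrm I+O(1).
\]
Each $S_k$ is a neighbourhood of $S$, so the remaining assertions follow.
\end{proof}

\subsection{The integrand}

\begin{proof}[Proof of Theorem \ref{thm:vmo}]
Let $\mathsf H=\operatorname{diag}(1,\dots,1,1-n)$, and put $u^0(x)=\frac12x\cdot\mathsf Hx$ and $u=(u^0,v)$. Write $z=(p,Z)\in\R^n\times\R^{2\times n}$, and let
\[
 \Sigma=\nabla u(\R^n\setminus S)=\{(p,\nabla v(\mathsf H^{-1}p)):p\notin\mathsf HS\}.
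\]

\textbf{Claim.} For each $z_0=(p_0,Z_0)$ there are a smooth function $G$ and a constant $C$ such that $0\le G\le C(1+|z|^2)$, $G=0$ on $\Sigma$, and $G+C|p|^2$ is polyconvex and satisfies the inequality in (H2) near $z_0$.

Suppose first that $p_0\notin\mathsf HS$. Take $\chi\in C_c^\infty(\R^n\setminus\mathsf HS)$ with $0\le\chi\le1$ and $\chi(p_0)=1$, and let $T=1+\sup|\pi\nabla v|$. Put
\[
 Y(z)=\chi(p)\,\pi\bigl(Z-\nabla v(\mathsf H^{-1}p)\bigr),\qquad G=\m\bigl(|Y|^2,\ 2(|\pi Z|^2-T^2)\bigr).
\]
Then $G\ge0$ and $G=0$ on $\Sigma$. When $|\pi Z|$ is large, $G$ equals the second argument of $\m$. When $|\pi Z|$ is bounded, $Y$ and its derivatives in a direction $(\dot p,\dot Z)$ satisfy
\[
 |Y|\le C\chi,\qquad |\dot Y-\chi\,\pi\dot Z|\le C|\dot p|,\qquad |\ddot Y|\le C|\dot p|\,(|\dot p|+|\pi\dot Z|).
\]
By Young's inequality, the second derivative $2|\dot Y|^2+2Y:\ddot Y$ of $|Y|^2$ is then at least
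\[
 \tfrac12\chi^2|\pi\dot Z|^2-C|\dot p|^2 .
\]
The second argument of $\m$ obeys the same bound. So does $G$, because $\m$ is convex and its partial derivatives are non-negative with sum one. Thus $G+C|p|^2$ is convex for a suitable $C$, and near $z_0$ its Hessian is positive on matrices of rank one.

Now suppose that $p_0\in\mathsf HS$. Let $d(Z)$ be the determinant of the first two columns of $Z$, and put
\[
 q(Z)=2+\tfrac14|Z-Z_0|^2-d(Z-Z_0).
\]
On $\Sigma$ we have $Z=t\mathrm I+O(1)$ for some $t\in\R$, and so $q(Z)=-\frac12t^2+O(1+|t|)$. Hence $q$ is bounded above on $\Sigma$, and it tends to $-\infty$ there as $p\to p_0$. For large $\Lambda$ we therefore have $q(Z)-\Lambda|p-p_0|^2\le-1$ on $\Sigma$. Take
\[
 G=\m\bigl(q(Z)-\Lambda|p-p_0|^2,\ 0\bigr).
\]
Then $G\geq0$ and $G=0$ on $\Sigma$. The function $G+\Lambda|p-p_0|^2=\m(q(Z),\Lambda|p-p_0|^2)$ is polyconvex, and it equals $q(Z)$ near $z_0$. Adding $|p|^2$ gives the strict inequality in (H2) there. This proves the claim.

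Choose countably many such pairs $(G_i,C_i)$ whose neighbourhoods cover $\R^{3\times n}$. Choose $\eps_i>0$ so small that $\sum\eps_iC_i\le1$ and $\sum\eps_iG_i$ converges in $C^\infty_{\mathrm{loc}}$. Then
\[
 F(z)=|p|^2+\sum_i\eps_iG_i(z)=\Bigl(1-\sum_i\eps_iC_i\Bigr)|p|^2+\sum_i\eps_i\bigl(G_i(z)+C_i|p|^2\bigr)
\]
is smooth and polyconvex, has quadratic growth, and satisfies (H2).

The function $F-|p|^2$ is non-negative and vanishes on $\Sigma$, so its derivative vanishes there too. Since $|S|=0$, we get $F'(\nabla u)=(2\nabla u^0,0)$ almost everywhere. This field is divergence free because $u^0$ is harmonic. Finally, for any $\tilde u\in u+W^{1,2}_0(B_1,\R^3)$,
\[
 \int_{B_1}F(\nabla\tilde u)\ge\int_{B_1}|\nabla\tilde u^0|^2\ge\int_{B_1}|\nabla u^0|^2=\int_{B_1}F(\nabla u).
\]
So $u$ is a minimiser, and its other properties follow from Lemma \ref{lem:v}.
\end{proof}

\begin{thebibliography}{99}

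\bibitem{BS} A.~Bhattacharya and A.~Skorobogatova, \emph{Variational integrals on Hessian spaces: partial regularity for critical points}, arXiv:2307.01191.

\bibitem{CC} J.~Campos Cordero, \emph{Boundary regularity and sufficient conditions for strong local minimizers}, J. Funct. Anal. \textbf{272} (2017).

\bibitem{CT} M.~Colombo and R.~Tione, \emph{Non-classical solutions of the $p$-Laplace equation}, arXiv:2201.07484.

\bibitem{Da} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{DKMS} C.~De Filippis, J.~Kristensen, G.~Mingione and A.~Strong, \emph{The singular set of minima of multiple integrals}, arXiv:2609.11546.

\bibitem{DDKT} C.~De Lellis, G.~De Philippis, B.~Kirchheim and R.~Tione, \emph{Geometric measure theory and differential inclusions}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 899--960.

\bibitem{DKZ} G.~Dolzmann, J.~Kristensen and K.~Zhang, \emph{BMO and uniform estimates for multi-well problems}, Manuscripta Math. \textbf{140} (2013).

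\bibitem{Ev} L.~C.~Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{95} (1986), 227--252.

\bibitem{Fa} D.~Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003).

\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GT} A.~Guerra and R.~Tione, \emph{A singular minimizer of a smooth strongly polyconvex functional in two dimensions}, arXiv:2609.32404.

\bibitem{HS} R.~Hurri-Syrj\"anen, \emph{The John--Nirenberg inequality and a Sobolev inequality in general domains}, J. Math. Anal. Appl. \textbf{175} (1993).

\bibitem{Ir} C.~Irving, \emph{BMO $\eps$-regularity results for solutions to Legendre--Hadamard elliptic systems}, arXiv:2109.07265.

\bibitem{Jo} C.~J.~P.~Johansson, \emph{Wild solutions to scalar Euler--Lagrange equations}, Trans. Amer. Math. Soc. \textbf{377} (2024).

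\bibitem{JN} F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{Mo} R.~Moser, \emph{Vanishing mean oscillation and regularity in the calculus of variations}, preprint, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2001.

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. \textbf{157} (2003), 715--742.

\bibitem{St} A.~Strong, \emph{Sharp regularity results for variational integrals asymptotic to the $p$-Dirichlet integral}, arXiv:2611.14442.

\bibitem{Sz} L.~Sz\'ekelyhidi, Jr., \emph{The regularity of critical points of polyconvex functionals}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 133--152.

\end{thebibliography}

\end{document}
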